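\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE\bf Spherical polyhedra and\\[3pt]
a sharp local criterion\\[3pt]
for finite reflection groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{10cm}{\small
{\bf Abstract.}
The reflections in the facets of a convex polyhedron in $S^n$ generate a
discrete group if and only if any five of them do. The minimal
obstructions with four or five facets are the spherical Galois conjugates
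of compact hyperbolic simplices generating discrete groups. A connected
finite set of complex or quaternionic reflections, any eight of which
generate a finite group, generates a finite or a monomial group. Both
constants, five and eight, are best possible.}
\end{center}

\section*{Introduction}

\noindent{\bf 1.}
For a convex polyhedron $P\subset S^n$, write $G_P$ for the group
generated by the reflections in the hyperplanes of its facets. When is
$G_P$ discrete, that is, finite? Schwarz \cite{Sch} answered this for
triangles. Felikson \cite{F} treated spherical simplices, encoding by
graphs those that generate $A_n$, $B_n$, $D_n$ and listing by computer
those that generate the exceptional groups. For hyperbolic and Euclidean
simplices see \cite{Fh} and \cite{FTe}. The same question has recently
arisen in the enumeration of lattice walks \cite{GHR}.

The closest result to ours is the criterion \cite[Theorem~4]{F}. It
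concerns simplices with dihedral angles in
$\{\frac\pi2,\frac\pi3,\frac{2\pi}3,\frac\pi4,\frac{3\pi}4\}$, and it
tests the groups generated by the $n$ facets through each vertex. For
tetrahedra with an angle $\frac{k\pi}5$ the analogous test has seventeen
exceptional diagrams \cite[Proposition~1]{F}. Both statements rest on a
computer search. Felikson asked for an a priori proof and for an
explanation of the exceptions.

\bigskip
\noindent{\bf 2.}
We give a criterion for all spherical polyhedra, with no restriction on
the angles, in which the size of the tested sets does not depend on the
dimension. We then extend it to complex and quaternionic reflections.
The results are as follows.

\begin{itemize}
\item The group $G_P$ is discrete if and only if any five facets of $P$
generate a finite group. In every dimension $n\ge4$, four facets are not
enough (Theorem~\ref{five}).

\item The minimal sets of at least four facets generating an infinite
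group are exactly the spherical Galois conjugates of compact hyperbolic
simplices generating discrete groups. They generate thirteen of the
fourteen Lann\'er groups of dimensions $3$ and $4$
(Theorem~\ref{lanner}). This answers Felikson's questions about
discreteness. It also yields an exception to the criterion as stated in
the preprint of \cite{F}.

\item If any eight elements of a connected finite set of complex or
quaternionic reflections generate a finite group, then the whole set
generates a finite or a monomial group. Seven elements are not enough
(Theorem~\ref{eight}).
\end{itemize}

We use the classification of finite reflection groups, but no computer
calculation. Several tools are borrowed. The test by Galois conjugates in
Lemma~\ref{galois} is folklore; compare Vinberg's arithmeticity criterion
\cite{V}. The use of Helly's theorem in a building is due to Serre (for
trees) and Farb \cite{Farb}. The graphs of Section~3 are variants of
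those in \cite{F}, and Proposition~\ref{large} is modelled on the
alternative ``$D_n$ or $E_8$'' of Cameron, Goethals, Seidel and Shult
\cite{CGSS}.

\section{Preliminaries}

\noindent{\bf Sets of reflections.}
Let $\F$ be $\R$, $\C$ or the quaternions $\HH$. We work in a
finite-dimensional right vector space over $\F$ with a positive definite
Hermitian form, $(uq,vq')=\bar q(u,v)q'$. A {\bf reflection} is an
isometry $x$ whose fixed space is a hyperplane. A {\bf root} of $x$ is a
normal vector $a_x$ with $(a_x,a_x)=2$. Then $x(a_x)=a_x\lambda_x$ with
$|\lambda_x|=1$ and $\lambda_x\ne1$. A {\bf unit} is a scalar of modulus
$1$, and to {\bf rescale} a vector is to multiply it by a unit.

Throughout, $X$ is a finite set of reflections, $G_X$ is the group it
generates, and $V_X$ is the span of its roots. The {\bf rank} of $X$ is
$\dim V_X$, and $X$ is {\bf independent} if its roots are linearly
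independent. The {\bf diagram} of $X$ has vertex set $X$; two vertices
are joined if their roots are not orthogonal. We call $X$
{\bf connected} if its diagram is. In that case $G_X$ is irreducible on
$V_X$.

If $X$ is connected, $\emptyset\ne Y\subset X$ and $V_Y\ne V_X$, then
some root of $X$ lies neither in $V_Y$ nor in $V_Y^\perp$. So a connected
independent subset can be enlarged, one element at a time, to a connected
independent subset spanning $V_X$. We call the latter a {\bf base} of $X$.

\head{Definition.}
The set $X$ is {\bf critical} if $G_X$ is infinite and $G_Y$ is finite
for every proper subset $Y\subset X$.

\medskip
Critical sets are connected, and $G_X$ is infinite if and only if $X$ has
a critical subset. A phrase such as ``any five elements'' always includes
smaller subsets.

Call $X$ {\bf real} (respectively {\bf integral}) if all $\lambda_x=-1$
and the roots can be rescaled so that all their inner products are real
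(respectively integers). An integral set generates a finite group, since
that group acts faithfully on a positive definite lattice. We shall use
the following observation.

\begin{itemize}
\item[(U)] Let $Z$ be connected, with roots whose inner products are real
(integers). If $Z\cup\{y\}$ is real (integral), then all $(a_z,a_y)$,
$z\in Z$, lie in $\R u$ (in $\Z u$) for a single unit $u$.
\end{itemize}
Indeed, a rescaling that keeps the inner products within $Z$ real
multiplies all roots of $Z$ by the same unit, up to sign.

\head{Monomial sets.}
Let $E=(e_1,\dots,e_m)$ be an orthonormal system. The {\bf coordinates}
of a reflection $y$ are $p_i=(e_i,a_y)$. They satisfy
\begin{equation}\label{bessel}
\sum|p_i|^2\le2 .
\end{equation}
We call $y$ a {\bf loop} at $i$ if $|p_i|=\sqrt2$. We call it an
{\bf edge} $ij$, $i\ne j$, if $\lambda_y=-1$ and $|p_i|=|p_j|=1$. These
are exactly the reflections given by monomial matrices in $E$. The set
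$X$ is {\bf monomial} if $V_X$ has an orthonormal basis in which every
element of $X$ is an edge or a loop. Equivalently, $G_X$ consists of
monomial matrices in that basis.

The edges and loops form the {\bf graph} of $X$ on the vertices
$1,\dots,m$. It is connected if $X$ is. Given a tree in this graph, we
can rescale the $e_i$ and the roots so that the roots of the tree have
the form $e_i-e_j$. The tree then generates the symmetric group on its
vertices.

\head{Finite reflection groups.}
Put $\tau=(1+\sqrt5)/2$. Let $X$ be connected and let $G_X$ be finite.
We need three consequences of the classifications of Coxeter \cite{Cox},
Shephard and Todd \cite{ST}, and Cohen \cite{Coh}.

\begin{itemize}
\item[(C1)] If $\F=\R$ and the rank is at least $3$, then
$|(a_x,a_y)|\in\{0,1,\sqrt2,\tau,\tau^{-1}\}$ for $x\ne y$. The values
$\tau^{\pm1}$ occur only for $H_3$ and $H_4$. The value $\sqrt2$ occurs
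only for $B_n$ and $F_4$. There it occurs exactly for the non-orthogonal
pairs that correspond to one long and one short root of the
crystallographic root system.

\item[(C2)] If the rank is at least $7$, then $X$ is integral or
monomial.

\item[(C3)] If $\F=\HH$, the rank is $6$, and $G_X$ is not conjugate in
$\Sp(6)$ to a subgroup of $\mathrm U(6)$, then $X$ is monomial.
\end{itemize}
The last two statements hold because the primitive complex groups of rank
at least $7$ are $A_n$, $E_7$, $E_8$, and the primitive properly
quaternionic groups have rank at most $5$. The corrections to Cohen's
list in \cite{Tay,Wal} concern rank $2$.

\head{Galois conjugates.}
Let $\F=\R$ and let $A=((a_x,a_y))$ be the Gram matrix of $X$. If its
entries are algebraic, $A^\sigma$ denotes its image under an automorphism
$\sigma$ of $\overline{\mathbb Q}$.

\begin{lemma}\label{galois}
The group $G_X$ is finite if and only if the entries of $A$ are totally
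real algebraic integers and every $A^\sigma$ is positive semidefinite.
\end{lemma}

\begin{proof}
Let $G_X$ be finite. The entries are numbers $2\cos\pi r$ with $r$
rational, hence totally real algebraic integers. We may assume that $X$
is connected. Let $R$ be the union of the orbits of its roots. By
irreducibility,
$$\sum_{b\in R}(u,b)(b,v)=h\,(u,v)\quad\text{for }u,v\in V_X,
\qquad h=2|R|/\dim V_X .$$
Thus $hA=MM^T$, where the entries $(a_x,b)$ of $M$ lie in the ring
generated by the entries of $A$. So $hA^\sigma=M^\sigma(M^\sigma)^T$ is
positive semidefinite.

Conversely, let $L$ be the field generated by the entries. The span of
the roots over the ring of integers of $L$ is a free abelian group of
finite rank, and $G_X$ acts faithfully on it. The invariant form
$\operatorname{Tr}_{L/\mathbb Q}(u,u)$ is integer valued and positive
definite. Hence $G_X$ is finite.
\end{proof}

\section{Polyhedra generating discrete groups}

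In this section $\F=\R$, and $\Lambda^n$ is the hyperbolic $n$-space. We
identify a polyhedron with the set of reflections in its facets. An
independent set of $k$ reflections determines a {\bf family} of simplices
in $S^{k-1}$, in the terminology of \cite{F}. The simplices of a family
differ by the signs of their normals.

\head{Definition.}
A spherical simplex and a hyperbolic simplex are {\bf conjugate} if their
Gram matrices differ by a Galois automorphism and by changes of the signs
of normals.

\medskip
Conjugate simplices generate isomorphic groups: write the reflections in
the basis of roots and apply the automorphism.

\begin{lemma}\label{indep}
A critical set $X$ with $k\ge3$ elements is independent. It is conjugate
to a compact simplex in $\Lambda^{k-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{galois}, the entries of $A$ are totally real algebraic
integers, and the proper principal submatrices of every $A^\sigma$ are
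positive semidefinite. By the same lemma some $A^\sigma$ is not positive
semidefinite. For this $\sigma$ we must have $\det A^\sigma<0$. Hence
$\det A\ne0$ and $X$ is independent.

All principal minors of $A$ are therefore non-zero, and so are their
conjugates. Thus $A^\sigma$ has signature $(k-1,1)$, and its proper
principal submatrices are positive definite. It is the Gram matrix of a
basis of $\R^{k-1,1}$ whose dual basis is timelike. After changes of
signs the dual vectors lie in one half of the light cone, and they give
the vertices of the required simplex.
\end{proof}

\begin{lemma}\label{discrete}
Let $X$ be critical with $k\ge4$ elements. Then $k\le5$, and $X$ is
conjugate to a compact hyperbolic simplex generating a discrete group.
\end{lemma}

\begin{proof}
By Lemma~\ref{indep}, $X$ is independent. Each edge of the diagram lies
in a connected triple, and this triple generates a finite group. By (C1),
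the corresponding entry of $A$ has modulus $1$, $\sqrt2$ or
$\tau^{\pm1}$. Call the edge {\it simple}, {\it double} or {\it golden}
accordingly. Call a cycle {\it odd} if it has an odd number of double
edges.

\smallskip
{\it Case 1: there is no odd cycle.}
Then $X=X'\sqcup X''$, where the edges between $X'$ and $X''$ are exactly
the double ones. Put $c_x=a_x$ for $x\in X'$ and $c_x=\sqrt2\,a_x$ for
$x\in X''$. The numbers $(c_x,c_y)$ and $2(c_x,c_y)/(c_x,c_x)$ lie in
$\Z[\tau]$. So in the basis $(c_x)$ we have
$G_X\subset \mathrm{GL}_k(\Z[\tau])$.

Take $\sigma$ as in Lemma~\ref{indep}. It turns the Gram matrix of the
$c_x$ into an indefinite matrix. Hence there is a golden edge, and
$\sigma(\sqrt5)=-\sqrt5$. The map $t\mapsto(t,\sigma t)$ embeds
$\Z[\tau]$ discretely in $\R^2$, and $G_X$ is bounded. Therefore
$G_X^\sigma$, the group generated by the hyperbolic simplex, is discrete.
If $k\ge6$, a golden edge lies in a proper connected subset of rank $5$.
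This contradicts (C1).

\smallskip
{\it Case 2: there is an odd cycle.}
A shortest odd cycle has no chord. By (C1) it cannot generate a finite
group, so it is the whole diagram. Again by (C1), no proper subpath
contains both a double and a golden edge. Hence there is no golden edge
if $k\ge5$, and there is at most one if $k=4$.

Choose $\sigma(\sqrt5)$ so that the golden edge, if present, has modulus
$\tau$ in $A^\sigma$. Since the cycle is odd, we can then choose
$\sigma(\sqrt2)$ so that the product of the entries along the cycle has
sign $(-1)^k$. After changes of signs, $A^\sigma$ is the Gram matrix of a
cyclic Coxeter diagram. Its proper subdiagrams are spherical, and the sum
of all its entries is negative. So it is the diagram of a compact
hyperbolic Coxeter simplex, which generates a discrete group. If $k\ge6$,
the cycle contains a proper subpath with five vertices whose second edge
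is double. No spherical Coxeter diagram has this form.
\end{proof}

A {\bf Lann\'er group} is a group generated by a compact hyperbolic
Coxeter simplex. There are nine in $\Lambda^3$ and five in $\Lambda^4$
\cite{Lan}. They are listed in the Appendix.

\begin{theorem}\label{lanner}
The critical sets of real reflections with at least four elements are
exactly the spherical conjugates of those compact simplices in
$\Lambda^3$ and $\Lambda^4$ that generate discrete groups. They form
finitely many families up to isometry. The groups they generate are the
Galois conjugates of the Lann\'er groups in $\Lambda^3$ and $\Lambda^4$
other than the group with cyclic diagram $(4,3,4,3)$. All thirteen of
these occur.
\end{theorem}

\begin{proof}
Lemma~\ref{discrete} gives one inclusion. Its proof leaves finitely many
possible Gram matrices. Conversely, let $Q$ be a compact hyperbolic
simplex with $k\ge4$ facets and with $G_Q$ discrete. Every proper subset
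of the facets passes through a vertex, so it generates a finite group. By
Lemma~\ref{galois}, every spherical conjugate of $Q$ is critical.

The simplex $Q$ contains a fundamental chamber $D$ of $G_Q$, so $D$ is
compact. A Coxeter group with $m$ standard generators cannot be generated
by fewer than $m$ of its reflections \cite[Lemma~2.1]{FTr}. Thus $D$ has
at most $k$ facets. It is a simplex, and $G_Q$ is a Lann\'er group.

The roots of $Q$ are, up to sign, images of roots of $D$ under $G_Q$. So
the Gram matrices of $Q$ and $D$ are congruent over a totally real field,
and $Q$ has a spherical conjugate if and only if $D$ has one. For $D$
this means that some conjugate of the Gram determinant is positive. The
determinants in the Appendix show that this fails only for $(4,3,4,3)$.
\end{proof}

The hyperbolic simplices that occur here are classified in \cite{Fh}.

\begin{theorem}\label{five}
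Let $P$ be a convex polyhedron in $S^n$. The group $G_P$ is discrete if
and only if any five facets of $P$ generate a finite group. More
precisely, $G_P$ fails to be discrete if and only if the hyperplanes of
the facets include one of the following:
\begin{itemize}
\item[1.] two hyperplanes at an angle incommensurable with $\pi$;
\item[2.] three hyperplanes with independent normals, defining a triangle
whose angles are commensurable with $\pi$ but which is not in Schwarz's
list;
\item[3.] four or five hyperplanes forming one of the families of
Theorem~\ref{lanner}.
\end{itemize}
For every $n\ge4$ there is an indecomposable simplex $P\subset S^n$ such
that any four facets generate a finite group, while $G_P$ is infinite.
\end{theorem}

\begin{proof}
Each listed configuration generates an infinite group. By
Lemma~\ref{indep} and Theorem~\ref{lanner}, every critical subset of the
facets is one of them.

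For the last statement, take the Gram matrix of the linear Coxeter
diagram $[5,3,\dots,3]$ with $n+1$ vertices and replace $\sqrt5$ by
$-\sqrt5$. The leading principal minors become
$2j-\tau^{-2}(j-1)>0$, so the new matrix defines a spherical simplex. Any
four vertices of the Coxeter diagram form a spherical subdiagram, but the
first five do not. Now apply Lemma~\ref{galois}.
\end{proof}

We can now settle the test by vertices.

\begin{cor}\label{vertex}
Let $P\subset S^n$, $n\ge3$, be a simplex with Gram matrix $A$. Suppose
that the facets through each vertex generate a finite group.
\begin{itemize}
\item[1.] If $n\ge5$, then $G_P$ is finite.
\item[2.] If all dihedral angles lie in
$\{\frac\pi2,\frac\pi3,\frac{2\pi}3,\frac\pi4,\frac{3\pi}4\}$, then $G_P$
is finite except for exactly two families. Their diagrams are the cycles
of lengths $4$ and $5$ with one double edge and all other edges simple.
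\item[3.] If the entries of $A$ lie in $\Z[\tau]$, then $G_P$ is finite
if and only if $\det A^\sigma>0$, where $\sigma(\sqrt5)=-\sqrt5$.
\end{itemize}
\end{cor}

\begin{proof}
Here $G_P$ is infinite if and only if $P$ is critical, so part 1 follows
from Lemma~\ref{discrete}. In part 2 there is no golden edge, so a
critical $P$ falls under Case~2 of that lemma. The Lann\'er cycles with
labels $3$, $4$ and an odd number of labels $4$ are $(4,3,3,3)$ and
$(4,3,3,3,3)$. Each has exactly one spherical conjugate family. Part 3
follows from Lemma~\ref{galois} and the proof of Lemma~\ref{indep}.
\end{proof}

\noindent{\bf Remark.}
Part 3 explains the exceptional tetrahedra of \cite[Proposition~1]{F}.
They are detected by the sign of one determinant, and they are conjugate
to hyperbolic tetrahedra generating Lann\'er groups.

The tetrahedra of part 2 have Gram determinant $2\sqrt2-1$ and vertex
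groups $A_3,A_3,B_3,B_3$. Both types occur at vertices of the Coxeter
simplex $B_4$. So, with vertex groups compared up to isometry, these
tetrahedra have the subgroup property for $B_4$ in the sense of \cite{F},
although they generate an infinite group. They have to be excluded from
Theorem~4 of the preprint version of \cite{F}.

\section{Complex and quaternionic reflections}

Now let $\F$ be $\C$ or $\HH$. For $N\ge3$ and a unit $\zeta\ne1$, let
$C_N(\zeta)$ be the set of reflections of order two with roots
$$e_1-e_2,\quad e_2-e_3,\quad\dots,\quad e_{N-1}-e_N,\quad
e_N-e_1\bar\zeta ,$$
where $e_1,\dots,e_N$ are orthonormal. This set is independent and
monomial, and its proper subsets are integral. Its group contains a
diagonal matrix with an entry $\zeta$. So $C_N(\zeta)$ is critical
whenever $\zeta$ has infinite order, and any local criterion must allow
for monomial groups. We show that they are the only exception.

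\subsection{Sets of rank at least seven}

\noindent{\bf Definition.}
A reflection $y$ is {\bf adapted} to an orthonormal system $E$ if one of
the following holds: all its coordinates vanish; it is a loop; or
$\lambda_y=-1$ and all its non-zero coordinates have modulus $1$.

\medskip
By \eqref{bessel}, an adapted reflection has at most two non-zero
coordinates. It remains adapted to any subsystem of $E$. If its root lies
in the span of $E$, it is an edge or a loop. Our plan is to build a basis
to which every element of $X$ is adapted.

\begin{lemma}\label{frame}
Let $E=(e_1,\dots,e_m)$ be orthonormal, $m\ge5$, and let $Y$ be monomial
in a basis $(f_k)$.
\begin{itemize}
\item[1.] Suppose that $Y$ contains a tree of edges on the vertices
$1,\dots,m$ with roots of the form $e_i-e_j$. Then, after renumbering and
rescaling the $f_k$, we have $f_i=e_i+v$ for all $i\le m$, with $v$
independent of $i$.
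\item[2.] Suppose that $Y$ contains a connected set $Z$ which is monomial
in the basis $E$ of $V_Z$. Then, after renumbering and rescaling,
$f_i=e_i$ for all $i\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
1. The vectors $b_i=e_1-e_i$, $2\le i\le m$, are roots of reflections in
$G_Y$, so these reflections are edges or loops in $(f_k)$. The $b_i$ are
independent, and $(b_i,b_j)=1$ for $i\ne j$. The inner product of the
root of a loop with the root of an edge or a loop has modulus $0$,
$\sqrt2$ or $2$. So we have at least four edges, and they meet pairwise.
By independence they do not lie on three vertices. Hence they have a
common vertex, and we may write $b_i=f_1q_i+f_{k(i)}q_i'$ with units
$q_i,q_i'$.

If $k(i)\ne k(j)$, then $(b_i,b_j)=1$ gives $q_i=q_j$. The $k(i)$ are not
all equal, so all the $q_i$ coincide. Now $k(i)=k(j)$ with $i\ne j$ would
give $(b_i,b_j)=1+\bar q_i'q_j'\ne1$. Thus the $k(i)$ are distinct, and
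we can arrange that $b_i=f_1-f_i$.

2. Apply part 1 to a spanning tree of the graph of $Z$. For $z\in Z$ and
$i\le m$ we have $(f_i,a_z)=(e_i,a_z)+(v,a_z)$. Since $m\ge5$, both
$(f_i,a_z)$ and $(e_i,a_z)$ vanish for some $i$. Hence $v\perp V_Z$. Then
$1=|f_i|^2=1+|v|^2$, so $v=0$.
\end{proof}

\begin{lemma}\label{window}
Suppose that any eight elements of $X$ generate a finite group. Let
$E=(e_1,\dots,e_8)$ be orthonormal, and let $X$ contain a tree $T$ of
edges on the vertices $1,\dots,8$. If $y\in X$ has at most two non-zero
coordinates in $E$, then $y$ is adapted to $E$.
\end{lemma}

\begin{proof}
Rescale so that the roots of $T$ have the form $e_i-e_j$. If
$a_y\perp V_T$, the coordinates $p_i$ of $y$ are all equal, hence zero.
Otherwise $T\cup\{y\}$ is connected, has rank at least $7$, and has at
most eight elements. By (C2) it is integral or monomial.

If it is integral, then $\lambda_y=-1$, and by (U) all $p_i-p_j$ lie in
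$\Z u$. Some $p_j$ is zero, so all $p_i$ lie in $\Z u$. By \eqref{bessel}
they have modulus $0$ or $1$.

If it is monomial in $(f_k)$, Lemma~\ref{frame} gives
$(f_i,a_y)=p_i+(v,a_y)$ for $i\le8$. For some $i$ both $(f_i,a_y)$ and
$p_i$ vanish. So $p_i=(f_i,a_y)$ for all $i\le8$, and $y$ is adapted.
\end{proof}

\begin{lemma}\label{core}
Suppose that $X$ is not integral. Let $K$ be a non-integral subset of the
smallest size $N$.
\begin{itemize}
\item[1.] The set $K$ is connected and independent. If $N\ge3$, then
$K=C_N(\zeta)$ with $\zeta\notin\R$.
\item[2.] If $N\ge8$, then every $y\in X$ is adapted to the basis
$e_1,\dots,e_N$ of $C_N(\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
1. The case $N=1$ is clear. If $N=2$, then $K$ consists of two distinct
reflections of order two, and their roots are neither orthogonal nor
proportional.

Let $N\ge3$. Then all $\lambda_x=-1$, and the inner products of roots of
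distinct reflections have modulus $0$ or $1$. Suppose that the product of
the inner products along each chordless cycle of the diagram is real.
Cutting along chords, we get the same for every cycle. Rescaling along a
spanning forest then shows that $K$ is integral, which is false. So some
chordless cycle in $K$ has a non-real product, and by minimality it is
all of $K$. After rescaling, its Gram matrix is that of $C_N(\zeta)$ with
$\zeta\notin\R$.

2. We may assume that $y\notin K$. Note that $\lambda_y=-1$. Define $e_k$
for all $k\in\Z$ by $e_{k+N}=e_k\bar\zeta$, and put
$$p_k=(e_k,a_y),\qquad d_k=p_k-p_{k+1}.$$
The vectors $e_k-e_{k+1}$ are roots of $K$, so $|d_k|\in\{0,1\}$. Also
$p_{k+N}=\zeta p_k$ and $d_{k+N}=\zeta d_k$.

If $0<l-k\le N-3$, then $y$ and the reflections with roots
$e_k-e_{k+1},\dots,e_l-e_{l+1}$ form a set with fewer than $N$ elements.
This set is integral. By (U),
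\begin{equation}\label{sign}
d_l=\pm d_k\quad\text{whenever }d_k,d_l\ne0\text{ and }|l-k|\le N-3 .
\end{equation}
If the sequence $(d_k)$ had no $N-3$ consecutive zeros, then \eqref{sign}
would give $d_{k+N}=\pm d_k\ne0$ for some $k$, contrary to
$\zeta\notin\R$. So, after a shift of indices,
$$p_3=p_4=\dots=p_N=c,\qquad p_0=\bar\zeta c .$$
By \eqref{sign}, there is a unit $u$ with $d_0,d_1,d_2\in\{0,\pm u\}$.
Hence $p_0,\dots,p_N\in c+\Z u$. If $c=0$, then $y$ is adapted by
\eqref{bessel}.

Suppose that $c\ne0$. By \eqref{bessel} we have $|c|<1$. The number
$|p_0-c|$ is a positive integer, and it is less than $2|c|$ because
$\zeta\ne-1$. So $|p_0-c|=1$ and $|c|>\frac12$. Thus $p_0$ and $c$ are
consecutive terms of the progression $c+\Z u$, and they have equal
moduli. By convexity of $t\mapsto|c+tu|^2$, no term has smaller modulus.
Therefore
$$\sum_{k=1}^N|p_k|^2\ge N|c|^2>N/4\ge2,$$
which contradicts \eqref{bessel}.
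\end{proof}

\begin{prop}\label{large}
Let $X$ be connected of rank at least $7$. If any eight elements of $X$
generate a finite group, then $X$ is integral or monomial.
\end{prop}

\begin{proof}
Assume that $X$ is not integral. Call a subset $Y$ {\it good} if it is
connected and monomial in a basis $e_1,\dots,e_m$ of $V_Y$, where
$m\ge7$, and every element of $X$ is adapted to this basis. It suffices
to find a good subset with $V_Y=V_X$.

First we find some good subset. Take $K$ as in Lemma~\ref{core}. If
$|K|\ge8$, then $K$ is good. Otherwise enlarge $K$ to a connected
independent set $Y$ with seven elements. By (C2), $Y$ is monomial in some
basis $E$. Let $y\in X$ with $a_y\not\perp V_Y$. The set $Y\cup\{y\}$ is
connected, is not integral, and generates a finite group. By (C2) it is
monomial, and by part 2 of Lemma~\ref{frame}, $y$ is adapted to $E$. So
$Y$ is good.

Now let $Y$ be good with $V_Y\ne V_X$. Choose $x\in X$ whose root lies
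neither in $V_Y$ nor in $V_Y^\perp$. Since $x$ is adapted, $\lambda_x=-1$
and $a_x=e_iq+e_{m+1}$, where $q$ is a unit and $e_{m+1}$ is a vector of
length $1$ orthogonal to $V_Y$. So $Y\cup\{x\}$ is connected and monomial
in $e_1,\dots,e_{m+1}$. We check that it is good.

Let $y\in X$ have coordinates $p_1,\dots,p_{m+1}$. We may assume that
$p_{m+1}\ne0$, so that $\sum_{i\le m}|p_i|^2<2$. Since $y$ is adapted to
$e_1,\dots,e_m$, at most one of $p_1,\dots,p_m$ is non-zero, and it has
modulus $1$. In the graph of $Y\cup\{x\}$ choose a tree with eight
vertices, one of which is $m+1$. By Lemma~\ref{window}, either
$|p_{m+1}|=\sqrt2$, or $|p_{m+1}|=1$ and $\lambda_y=-1$. In both cases
$y$ is adapted to $e_1,\dots,e_{m+1}$. Repeating this step, we reach
$V_Y=V_X$.
\end{proof}

\subsection{Sets of rank at most six}

Complex reflections become quaternionic reflections after extension of
scalars, with the same rank and the same group. So in this subsection we
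may take $\F=\HH$. Critical sets need no longer be independent, but they
are close to it.

\begin{lemma}\label{helly}
Let $X$ be critical of rank $r$. Then $|X|\le r+3$. If $|X|=r+3$, then
every base $B$ of $X$ is real, and for $x\in X\setminus B$ the group
$G_{X\setminus\{x\}}$ is not conjugate in $\Sp(r)$ to a subgroup of
$\mathrm U(r)$.
\end{lemma}

\begin{proof}
We have $G_X\subset\Sp(r)\subset\Sp_{2r}(\C)$. By Schur's theorem, the
infinite finitely generated linear group $G_X$ has an element of infinite
order. This element is unitary, so it has an eigenvalue $t$ that is not a
root of unity. Let $L$ be the field generated by $t$ and the complex
matrix entries of the elements of $X$. It is finitely generated. By
\cite[Lemma~4.1]{Tits}, there is an embedding $\sigma$ of $L$ in a local
field $L'$ with $|\sigma t|\ne1$. Thus $G_X^\sigma$ is unbounded in
$\Sp_{2r}(L')$. If $L'$ is archimedean, we may take $L'=\C$.

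Let $S$ be the Bruhat--Tits building of $\Sp_{2r}(L')$, or its symmetric
space if $L'=\C$. For $Y\subset X$, let $\Fix(Y)\subset S$ be the fixed
set of $G_Y^\sigma$. It is closed and convex. It is non-empty for
$Y\ne X$, because a finite group acting on a complete CAT(0) space fixes
a point. It is empty for $Y=X$, because point stabilizers are bounded.

The building is a CAT(0) complex of dimension $r$. By Helly's theorem
\cite[Theorem~3.2]{Farb}, finitely many closed convex subsets of it have
a common point if any $r+1$ of them do. So in the non-archimedean case
$|X|\le r+1$.

Let $L'=\C$. For $Y\ne X$, the set $\Fix(Y)$ is a complete connected
totally geodesic submanifold. Its dimension $d(Y)$ equals the complex
dimension of the centralizer of $G_Y^\sigma$ in $\mathfrak{sp}_{2r}(\C)$.
This centralizer is defined by linear equations, so its dimension is not
changed by $\sigma$. Hence $d(Y)$ is the real dimension of the Lie
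algebra $\mathfrak z(Y)$ of skew-Hermitian $\HH$-linear maps of $V_X$
commuting with $Y$.

Suppose that $Y$ contains a base $B$, so that $Y$ is connected. Rescale
the roots so that the inner products along a spanning tree of the diagram
of $Y$ are real. A map $\phi\in\mathfrak z(Y)$ preserves each root line.
So $\phi a_x=a_xq_x$, where $q_x$ is imaginary and
$$q_x\lambda_x=\lambda_xq_x,\qquad q_x(a_x,a_y)=(a_x,a_y)q_y
\qquad(x,y\in Y).$$
Along the tree this shows that all $q_x$ equal one quaternion $q$. The
map $\phi\mapsto q$ embeds $\mathfrak z(Y)$ as a Lie subalgebra of the
imaginary quaternions. Thus $d(Y)\in\{0,1,3\}$, and $d(Y)=3$ only if $Y$
is real.

Add the elements of $X\setminus B$ one by one, in any order, to get
$B=Y_0\subset Y_1\subset\dots\subset Y_s=X$. The fixed sets decrease
strictly. Indeed, if $\Fix(Y_j)=\Fix(Y_j\cup\{x\})$ with $x\notin Y_j$,
then $\Fix(X)=\Fix(X\setminus\{x\})\ne\emptyset$. Hence
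$d(Y_0)>\dots>d(Y_{s-1})$, and $s\le3$. If $s=3$, then $d(B)=3$ and
$d(Y_2)=0$. The first equality shows that $B$ is real. The second shows
that $G_{Y_2}$ is not conjugate into $\mathrm U(r)$, whose centre has
dimension $1$.
\end{proof}

\begin{prop}\label{small}
A critical set of rank at most $6$ has at most eight elements.
\end{prop}

\begin{proof}
By Lemma~\ref{helly}, we only need to exclude a critical set $X$ of rank
$6$ with nine elements. For such a set, the lemma and (C3) give a
connected subset $Y=X\setminus\{x\}$ of rank $6$ that is monomial and not
real. Choose a spanning tree $T$ in the graph of $Y$, with roots of the
form $e_i-e_j$. Since $Y$ is not real, some $z\in Y$ is a loop with
$\lambda_z\ne-1$, or an edge with root $e_i-e_j\zeta$, $\zeta\notin\R$.

The root $a_z$ lies neither in $V_T$ nor in $V_T^\perp$, so $T\cup\{z\}$
is a base of $X$. This base is not real. For a loop this is clear. For an
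edge, take $l\ne i,j$. The vectors $e_i-e_l$ and $e_i-e_j$ lie in the
real span of the roots of $T$, and their inner products with $a_z$ are
$1$ and $1+\zeta$; now use (U). This contradicts Lemma~\ref{helly}.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{eight}
Let $X$ be a connected finite set of complex or quaternionic reflections,
any eight of which generate a finite group. Then $G_X$ is finite or $X$
is monomial. If the rank is at most $6$, then $G_X$ is finite. Over both
$\C$ and $\HH$, the first assertion is false with seven in place of
eight.
\end{theorem}

\begin{proof}
If the rank is at least $7$, apply Proposition~\ref{large}. If it is at
most $6$, Proposition~\ref{small} shows that $X$ has no critical subset.

For sharpness, take $K=C_7(\zeta)$ with $\zeta=e^{4\pi i/5}$. Its Gram
determinant is $\delta=|1-\zeta|^2=2+\tau$. Adjoin a reflection $y$ of
order two whose root has inner product $-1$ with one root of $K$ and is
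orthogonal to the other six. The Gram determinant of $X=K\cup\{y\}$ is
$$2\delta-7=\sqrt5-2>0,$$
so this configuration exists in $\C^8$. The group $G_K$ is finite, since
$\zeta$ is a root of unity. The diagram of any other subset with seven
elements is a forest, so that subset is integral.

The projection of $a_y$ to $V_K$ has squared length $7/\delta$, which
lies strictly between $1$ and $2$. So $y$ is not adapted to the basis of
$K$, and by Lemma~\ref{frame} the set $X$ is not monomial. It is not
integral either, so $G_X$ is infinite by (C2). The same argument applies
over $\HH$.
\end{proof}

Over $\C$ we can name all the large critical sets.

\begin{cor}\label{complex}
The critical sets of complex reflections with $N\ge9$ elements are
exactly the cycles $C_N(\zeta)$ with $\zeta$ not a root of unity.
Consequently, a finite set of complex reflections generates a finite
group if and only if it contains no such cycle and any eight of its
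elements generate a finite group.
\end{cor}

\begin{proof}
We have seen that these cycles are critical. Conversely, a critical set
$X$ with at least nine elements is monomial by Theorem~\ref{eight}.
Choose a spanning tree of its graph with roots of the form $e_i-e_j$. The
loops have finite order. If all the other edges had roots $e_i-e_j\zeta$
with $\zeta$ a root of unity, then $G_X$ would be finite. So for some
edge $ij$ the number $\zeta$ has infinite order. This edge and the path
from $i$ to $j$ in the tree generate an infinite group, so together they
form all of $X$.
\end{proof}

\noindent{\bf Remark.}
The constant five is optimal in every rank $r\ge5$. The example for eight
has rank $8$. We have not determined the best complex or quaternionic
constant for each rank separately.

\section*{Appendix}

The table lists the Lann\'er groups in $\Lambda^3$ and $\Lambda^4$ with
the determinants of their Gram matrices, whose diagonal entries are $2$.
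Square brackets are the usual Coxeter symbols. Round brackets give the
labels along a cyclic diagram.

\begin{center}
\begin{tabular}{ll|ll|ll}
\multicolumn{4}{c|}{$\Lambda^3$}&\multicolumn{2}{c}{$\Lambda^4$}\\ \hline
$[5,3,4]$&$2-2\tau$&$(5,3,3,3)$&$2-5\tau$&$[5,3,3,3]$&$6-4\tau$\\
$[5,3,5]$&$6-5\tau$&$(5,3,5,3)$&$1-7\tau$&$[5,3,3,4]$&$2-2\tau$\\
$[3,5,3]$&$5-4\tau$&$(4,3,3,3)$&$-1-2\sqrt2$&$[5,3,3,5]$&$8-6\tau$\\
$[5,3^{1,1}]$&$4-4\tau$&$(4,3,5,3)$&$-1-2\tau-2\sqrt2\,\tau$&
$[5,3,3^{1,1}]$&$4-4\tau$\\
&&$(4,3,4,3)$&$-7$&$(4,3,3,3,3)$&$-2-2\sqrt2$
\end{tabular}
\end{center}

The three determinants involving $\sqrt2$ become positive under
$\sqrt2\mapsto-\sqrt2$. The other irrational ones become positive under
$\tau\mapsto1-\tau$.

\end{document}
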